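\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathbf i}

\begin{document}

\title{Sharp large deviations at all scales for hyperbolic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the law of $G^T=\int_0^TG\circ\varphi_t\,dt$ under a Gibbs measure of a hyperbolic flow, and ask how fast an interval around $aT$ may shrink in the sharp large deviation asymptotic. For typical $G$ there is no restriction: $G^T$ has a continuous density, and the density itself obeys the asymptotic. We prove this for an open and dense set of smooth $G$ for weak mixing volume preserving Anosov flows which are three-dimensional or suitably bunched. For an arbitrary hyperbolic flow and Gibbs measure we prove it for almost every H\"older function in each flow independent cohomology class. The lower bound needs no genericity. We also show that flow independence alone does not give the upper bound, even for exponentially small intervals. No estimates of Dolgopyat type are used.
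\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi_t$ be the flow of a $C^2$ vector field $X$ on a compact connected Riemannian manifold $M$. Let $\Lambda$ be a basic set, that is, a transitive and locally maximal hyperbolic set which is not a single orbit. Fix H\"older functions $F,G:\Lambda\to\R$, denote by $m$ the equilibrium state of $F$, and let $\nu_T$ be the law under $m$ of
$$G^T(w)=\int_0^TG(\varphi_tw)\,dt .$$

\begin{defn}
$G$ is \emph{flow independent} if the vectors $(T,G^T(w))$ with $\varphi_Tw=w\in\Lambda$ generate a dense subgroup of $\R^2$.
\end{defn}

By Liv\v sic theory this is the condition of Lalley \cite{La} used in \cite{W}, \cite{PeS2}. It implies that the flow is weak mixing and that
$$\beta(\xi)=\Pr(F+\xi G)-\Pr(F)$$
satisfies $\beta''>0$, where $\Pr$ is the pressure. For $a\in\Gamma_G=\beta'(\R)$ define $\xi(a)$ by $\beta'(\xi(a))=a$, and put
$$\gamma(a)=\beta(\xi(a))-a\xi(a),\qquad R_T(a)=\frac{C(a)\,e^{\gamma(a)T}}{\sqrt{2\pi T\beta''(\xi(a))}} .$$
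The continuous function $C(a)>0$ is defined in Section 3. Petkov and Stoyanov \cite{PeS2} studied the asymptotic
\begin{equation}\label{window}
m\{w:\ |G^T(w)-aT|<\epsilon_T\}\sim2\epsilon_TR_T(a),\qquad T\to\infty,
\end{equation}
for $\epsilon_T\asymp e^{-\epsilon T}$ with a small $\epsilon>0$. Our aim is to remove every restriction on the speed at which $\epsilon_T$ tends to zero.

\begin{defn}
A flow independent $G$ has \emph{sharp large deviations at all scales} if, for every compact $J\subset\Gamma_G$ and all large $T$, the measure $\nu_T$ has a continuous density $\rho_T$ near $TJ$, and
$$\lim_{T\to\infty}\ \sup_{a\in J}\Big|\frac{\rho_T(aT)}{R_T(a)}-1\Big|=0 .$$
\end{defn}

In that case (\ref{window}) holds uniformly in $a\in J$ for \emph{every} positive $\epsilon_T\to0$. Taking $a=\int G\,dm+O(T^{-1/2})$ gives the local central limit theorem for densities.

Our first result concerns volume. Call an Anosov flow \emph{$\theta$-bunched}, $0<\theta<1$, if for some $t>0$ and all $x$
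$$\|d\varphi_t|_{E^s(x)}\|\,\|d\varphi_t|_{E^u(x)}\|^\theta<1,\qquad \|d\varphi_{-t}|_{E^u(x)}\|\,\|d\varphi_{-t}|_{E^s(x)}\|^\theta<1 .$$

\begin{thm}\label{A}
Let $\varphi_t$ be a weak mixing $C^\infty$ Anosov flow preserving a smooth volume $m$. Assume that $\dim M=3$, or that $\dim E^s=\dim E^u=k\ge2$ and the flow is $\theta$-bunched for some $\theta>2/(k+2)$. Then every $G$ in an open and dense subset of $C^\infty(M)$ has sharp large deviations at all scales.
\end{thm}

This covers the geodesic flows of all negatively curved surfaces, and of all $N$-manifolds with curvature in $[-b^2,-1]$, $b<(N+1)/2$, among them all negatively curved locally symmetric spaces. It also covers the smooth contact flows satisfying the Simplifying Assumptions of \cite{PeS2}, which are $\theta$-bunched for some $\theta>1/2$. The open set is given by an explicit condition (Definition \ref{ND}).

For the second result, set $d_T(w,w')=\max_{0\le t\le T}d(\varphi_tw,\varphi_tw')$ and let $B_T(w,r)\subset\Lambda$ be the open balls of this metric. Every equilibrium state admits an exponent $D>1$ such that
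\begin{equation}\label{dim}
m(B_T(w,r))\le Cr^D\exp\big(F^T(w)-T\Pr(F)\big)
\end{equation}
for all $w\in\Lambda$, all $T\ge1$ and all small $r$ (see Section 2).

\begin{thm}\label{B}
Let $0<\alpha\le1$ and $2\alpha<D-1$. There is a finite-dimensional space $\mathcal Q$ of functions $q$, with $q$ and $Xq$ both $\alpha$-H\"older, with the following property. For every flow independent H\"older function $G$ and Lebesgue almost every $q\in\mathcal Q$, the function $G+Xq$ has sharp large deviations at all scales. If $D>3$, one can take for $\mathcal Q$ the quadratic polynomials in any embedding of $M$ in a Euclidean space.
\end{thm}

Adding $Xq$ changes neither $\beta$ nor $\gamma$. The theorem applies to every basic set and every Gibbs measure. It requires none of the Standing Assumptions of \cite{PeS2} (Lipschitz holonomies, non-integrability, regular distortion). Nor does it require $G$ to be constant on stable leaves, a restriction whose removal was left open there. For the volume of a smooth Anosov flow we have $D=\dim M$, so smooth perturbations suffice as soon as $\dim M\ge4$, with no bunching.

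One half of (\ref{window}) holds without any genericity.

\begin{thm}\label{C}
Let $G$ be flow independent. Assume that along every dense forward orbit, $G$ takes each value only on a null set of times. Then for every compact $J\subset\Gamma_G$, every $\eta>0$ and all large $T$,
$$(1-\eta)\int_Ie^{-\xi(a)u}du\ \le\ \frac{m\{G^T-aT\in I\}}{R_T(a)}\ \le\ \int_Ie^{-\xi(a)u}du+\eta$$
for all $a\in J$ and all Borel sets $I\subset[-1,1]$.
\end{thm}

The assumption on level sets is automatic when $X$ and $G$ are real analytic. Finally, we show that some genericity, and some relation between $\alpha$ and the dimension of $m$, are necessary.

\begin{thm}\label{Dthm}
$(a)$ Let $\varphi_t$ be the geodesic flow of a closed hyperbolic surface, and let $\Lambda$ be either $M$ or a one-dimensional basic set. For every $m$ there are a flow independent $G>0$ and numbers $a_T\to\int G\,dm$ such that
$$m\{G^T=a_TT\}\ge cT^{-3}\quad\text{for large }T .$$
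In the first case $G$ is smooth. In the second it is H\"older and constant on the stable leaves of the boxes of a Markov family.

$(b)$ For any basic set, suppose that the lower pointwise dimension of $m$ is less than $1+\alpha^2/(1+\alpha)$ almost everywhere. Then no $\alpha$-H\"older function has sharp large deviations at all scales.
\end{thm}

The basic sets in $(a)$ satisfy the Standing Assumptions, by \cite[Section 1.1]{St}. Hence the upper bound in \cite[Theorem 1.3]{PeS2}, which is asserted uniformly in $a$, needs a further hypothesis on $G$. We use no result of that paper.

Results for fixed intervals go back to Lalley \cite{La} and Waddington \cite{W}. Dolgopyat and N\'andori \cite{DN} proved mixing local limit theorems for a wide class of flows. In discrete time, polynomially shrinking intervals were treated by Pollicott and Sharp \cite{PoS}, and faster rates by Petkov and Stoyanov \cite{PeS1}. Work below the fixed scale, and likewise the higher order expansions in \cite{FP}, \cite{CF}, relies on bounds for twisted Ruelle operators in the spirit of Dolgopyat \cite{D}. These bound the Fourier transform of the law at frequency $\omega$ by at best $|\omega|^\nu e^{-cT}$. This says nothing for $|\omega|>e^{cT/\nu}$, so the method stops at an exponential scale. We know of no earlier theorem on uniform convergence of densities for hyperbolic flows.

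The idea of the proofs is as follows. The theorem for fixed intervals identifies the weak limit of $\nu_T(aT+\cdot)/R_T(a)$, so it is enough to show that these measures have equicontinuous densities. Cut $\Lambda$ into balls $B_T(w,r)$. The spectral method seeks cancellation between different balls, whereas we use only the oscillation inside each ball.

For Theorem \ref{A}, the function $G^T$ on a ball is close, in suitable coordinates, to a member of a compact family $\Phi_{x,y}$ indexed by the two ends of the orbit segment. This family is only H\"older in $(x,y)$, but a dimension count still limits its singularities. In dimension three the worst generic ones are $A_4$ and $D_4$, for which the estimates of Duistermaat \cite{Du} give an integrable Fourier transform. For Theorem \ref{B} we use the second moment method of projection theory, due to Kaufman (see Peres and Schlag \cite{PSc}), and show that uniformity over all balls and all levels $a$ costs only a power of $\log|\omega|$. For Theorem \ref{C} we smooth along the orbits, as in the stratification method of \cite{DLS}.

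Section 2 sets up the symbolic model and Section 3 treats a fixed scale. Theorems \ref{C}, \ref{B}, \ref{A} and \ref{Dthm} are proved in Sections 4, 5, 6 and 7, respectively. The coordinates on $B_T(w,r)$ are constructed in the Appendix.

We do not know whether Theorem \ref{A} holds without bunching, nor where the exact threshold between Theorems \ref{B} and \ref{Dthm}$(b)$ lies.

\section{Definitions and symbolic model}

Throughout, $a$ lies in a compact set $J\subset\Gamma_G$ and $\xi$ in a compact interval containing $\xi(J)$. Constants are uniform in these parameters. We use the standard theory as presented in \cite{B1}, \cite{BR}, \cite{PP}.

\subsection{The exponent $D$}
For each small $r_0$ the Gibbs property reads
\begin{equation}\label{gibbs}
m(B_T(w,r_0))\asymp\exp\big(F^T(w)-T\Pr(F)\big).
\end{equation}
The equilibrium state is unique and has positive entropy. Hence the integral of $F$ against any invariant probability measure is less than $\Pr(F)$, and so $F^t-t\Pr(F)\le C-pt$ for some $p>0$ and all $t\ge0$.

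Let $\varphi_t$ be $Ce^{L|t|}$-Lipschitz, and put $s=L^{-1}\log(c/r)$ with $c$ small. The set $\varphi_sB_{T+2s}(\varphi_{-s}w,r_0)$ contains at least $c/r$ disjoint translates of $B_T(w,r)$ along the flow. By (\ref{gibbs}), this proves (\ref{dim}) with $D=1+2p/L$. For volume, Lemma \ref{chart} gives $D=\dim M$.

\subsection{Decomposition of $m$}
There are a mixing two-sided subshift of finite type $(\Sigma,\sigma)$ and H\"older maps $\tau:\Sigma\to(0,\infty)$, $\pi:\Sigma\to\Lambda$ with $\varphi_{\tau(x)}\pi x=\pi\sigma x$. The map $(x,t)\mapsto\varphi_t\pi x$ sends the suspension onto $\Lambda$ and is bounded-to-one. It is an isomorphism between $\mu\times dt/\bar\tau$ and $m$, where $\mu$ is the Gibbs measure of
$$f(x)=F^{\tau(x)}(\pi x)-\Pr(F)\tau(x)$$
and $\bar\tau=\int\tau\,d\mu$. Put $g(x)=G^{\tau(x)}(\pi x)$, and write $\tau^n,g^n$ for Birkhoff sums. The function $f+\xi g-\beta(\xi)\tau$ has pressure zero.

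Let $h$ be smooth and nondecreasing, with $h=0$ on $(-\infty,0]$ and $h=1$ on $[1,\infty)$. Set $\psi(x,t)=h(t)-h(t-\tau(x))\ge0$, so that $\sum_{n\in\Z}\psi(\sigma^nx,t-\tau^n(x))=1$. For an admissible word $v=v_0\dots v_n$ with cylinder $[v]$, define a measure $m_{v,T}$ on $\Lambda$ by
\begin{equation}\label{piece}
\int A\,dm_{v,T}=\frac1{\bar\tau}\int_{[v]}\int_\R A(\varphi_t\pi x)\,\psi(x,t)\,\psi(\sigma^nx,t')\,dt\,d\mu(x),
\end{equation}
where $t'=t+T-\tau^n(x)$. Then $m=\sum_vm_{v,T}$ for large $T$, the sum being over words of all lengths. At $w=\varphi_t\pi x$ we have
\begin{equation}\label{phase}
\varphi_Tw=\varphi_{t'}\pi\sigma^nx,\qquad G^T(w)=g^n(x)-G^t(\pi x)+G^{t'}(\pi\sigma^nx).
\end{equation}

Let $\tau_v,g_v$ be the values of $\tau^n,g^n$ at some point of $[v]$. By (\ref{piece}), $m_{v,T}=b_v(\cdot,T)\,m$, where $0\le b_v\le1$ and $|\partial_Tb_v|\le C$. Moreover $b_v(w,T)=0$ unless $|T-\tau_v|\le C$ and $|G^T(w)-g_v|\le C$.

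\section{Asymptotic at a fixed scale}

The results of this section are known in essence (cf. \cite{La}, \cite{W}, \cite{DN}). We prove them because we need control of both endpoints and uniformity in $a$.

Let $G$ be flow independent, $\Psi=(\tau,g)$ and $\zeta_\xi=(-\beta(\xi),\xi)$. For $H\in C_c(\Sigma\times\Sigma\times\R^2)$ put
$$N_\xi(H;T,y)=\sum_{n\ge0}\int e^{\langle\zeta_\xi,\Psi^n(x)\rangle}H\big(x,\sigma^nx,\Psi^n(x)-(T,y)\big)\,d\mu(x).$$

\begin{lem}\label{renewal}
$(a)$ We have $|N_\xi(H;T,y)|\le C_H(1+|T|)^{-1/2}$ for all $T,y\in\R$.

$(b)$ There are nonzero finite measures $\mu^\pm_\xi$ on $\Sigma$, weakly continuous in $\xi$, such that
$$\sqrt{2\pi T\beta''(\xi)}\;N_\xi(H;T,\beta'(\xi)T)\to\int H\,d\mu_\xi^-\,d\mu_\xi^+\,dz$$
uniformly in $\xi$ as $T\to\infty$. The law of $(x_j)_{j\ge0}$ under $\mu_\xi^+$ is absolutely continuous with respect to its law under $\mu$.
\end{lem}

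\begin{proof}
Adding a coboundary to $\Psi$ amounts to changing $H$ and multiplying $\mu^\pm_\xi$ by positive continuous functions. So we may assume that $\Psi$ and $f$ depend only on $(x_j)_{j\ge0}$, and that the Ruelle operator of $f$ fixes the constants. Write $\mathcal L_\zeta$ for the Ruelle operator of $f+\langle\zeta,\Psi\rangle$.

Let $H=A(x)B(x')k(z)$, where $A,B\ge0$ depend only on the coordinates with $|j|\le r$. Then $N_\xi(H;z)$ is the integral of $k(\cdot-z)$ against a positive measure on $\R^2$ with Laplace--Fourier transform
$$Z(s,\omega)=\sum_{n\ge0}\int e^{\langle\zeta,\Psi^n\rangle}A\cdot B\circ\sigma^n\,d\mu,\qquad\zeta=\zeta_\xi+(-s,\ii\omega).$$
For $n\ge r$ the $n$th term equals $\int\mathcal L_\zeta^{n-r}(A^+)\,e^{\langle\zeta,\Psi^r\rangle}B\circ\sigma^r\,d\mu$, where $A^+$ is the conditional expectation of $A$ given $(x_j)_{j\ge0}$, a H\"older function. Thus the series converges for $\operatorname{Re}s>0$.

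Suppose that $s=\ii b$ and that $1$ is in the spectrum of $\mathcal L_\zeta$. By \cite[Chapter 4]{PP}, $\omega g^n-b\tau^n\in2\pi\Z$ at all points of period $n$. Since the coding is bounded-to-one, flow independence gives $b=\omega=0$. So $Z$ extends analytically across $\operatorname{Re}s=0$ away from the origin.

Near the origin the leading eigenvalue of $\mathcal L_\zeta$ equals $1$ exactly when
$$s=s(\omega):=\beta(\xi+\ii\omega)-\beta(\xi)=\ii\beta'(\xi)\omega-\tfrac12\beta''(\xi)\omega^2+O(\omega^3).$$
There $Z=c(\omega)/(s-s(\omega))$ plus a holomorphic function. If $h_\xi$ and $\lambda_\xi$ are the leading eigenfunction and eigenmeasure of $\mathcal L_{\zeta_\xi}$, then $c(0)=\mu^-_\xi(A)\mu^+_\xi(B)$, where
$$\mu_\xi^-(A)=\frac{\lambda_\xi(A^+)}{\lambda_\xi(\tau h_\xi)},\qquad\mu_\xi^+(B)=\int h_\xi\,e^{\langle\zeta_\xi,\Psi^r\rangle}B\circ\sigma^r\,d\mu .$$
These formulas do not depend on $r$, and they define measures with the stated continuity properties.

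Take a smooth cut-off $\chi$ with small support, equal to $1$ near $0$, and set
$$p(T,y)=\frac{\mathbf 1_{T>0}}{2\pi}\int\chi(\omega)c(\omega)e^{Ts(\omega)-\ii\omega y}\,d\omega .$$
Then $|p|\le C(1+|T|)^{-1/2}$, and $\sqrt{2\pi T\beta''(\xi)}\,p((T,\beta'(\xi)T)+z)\to c(0)$ locally uniformly in $z$. The transform of $p$ is $\chi c/(s-s(\omega))$, which differs from $Z$ by a function smooth up to $\operatorname{Re}s=0$. So if $\hat k\in C_c^\infty$, Fourier inversion on $\operatorname{Re}s=\epsilon$ and the limit $\epsilon\searrow0$ give
$$N_\xi(H;z)=\int k(z'-z)p(z')\,dz'+O\big((1+|z|)^{-1}\big).$$
For $k\ge0$ the limit is justified by monotone convergence. This proves $(a)$, since every compactly supported $H$ is dominated by such a $k$. For general $k$ we can then use dominated convergence, and $(b)$ follows for these $H$.

By $(a)$, the normalized measures in $(b)$ give mass $O((1+|z|)^{1/2})$ to the unit ball at $z$, uniformly in $T$. The convergence therefore extends to all Schwartz functions $k$, and then by approximation to all $H$.
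\end{proof}

\begin{prop}\label{fixed}
There are a continuous function $C(a)>0$ and probability measures $m_a^\pm$ on $\Lambda$, weakly continuous in $a$, such that for $H\in C_c(\Lambda\times\Lambda\times\R)$
$$\frac1{R_T(a)}\int H(w,\varphi_Tw,G^T(w)-aT)\,dm\to\int H(x,y,u)\,e^{-\xi(a)u}\,dm_a^-(x)\,dm_a^+(y)\,du$$
uniformly in $a\in J$. The measure $m_a^+$ is an average of absolutely continuous measures on segments of dense forward orbits.
\end{prop}

\begin{proof}
Let $\xi=\xi(a)$ and $z=\Psi^n(x)-(T,aT)$. In (\ref{piece}) and (\ref{phase}) we have $t'=t-z_1$ and
$$u:=G^T-aT=z_2-G^t(\pi x)+G^{t'}(\pi\sigma^nx).$$
Also $e^{-\gamma(a)T}=e^{\langle\zeta_\xi,\Psi^n\rangle}e^{-\langle\zeta_\xi,z\rangle}$. Apply Lemma \ref{renewal}$(b)$ and change variables from $z$ to $(t',u)$. We obtain the claim, with $m_a^\pm$ the normalized images under $(x,t)\mapsto\varphi_t\pi x$ of
$$\psi(x,t)\exp\big(\pm(\xi G^t(\pi x)-\beta(\xi)t)\big)\,d\mu_\xi^\pm(x)\,dt .$$
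The constant $C(a)$ is the product of the two total masses divided by $\bar\tau$. Finally, $\mu_\xi^+$-almost every point has a dense forward orbit, because this is true for $\mu$.
\end{proof}

Testing against narrow bump functions of $u$, we get the criterion used below.

\begin{lem}\label{equi}
Suppose that for every compact $J$ the measures $\nu_T(aT+\cdot)/R_T(a)$, with $a\in J$ and $T$ large, have equicontinuous densities on $(-1,1)$. Then $G$ has sharp large deviations at all scales.
\end{lem}

\section{Lower bound for $\nu_T$}

\begin{proof}[Proof of Theorem \ref{C}]
The derivative of $G^T$ along the flow is $Y=G\circ\varphi_T-G$. Given $\delta\in(0,1)$, choose $r>0$, independent of $T$, such that $|Y\circ\varphi_t-Y|\le\delta^2$ for $|t|\le r$. If $|Y(w)|>\delta$, the function $t\mapsto G^T(\varphi_tw)$ is monotone on $[-r,r]$, with speed between $(1-\delta)|Y(w)|$ and $(1+\delta)|Y(w)|$. Since $m$ is invariant,
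$$m\{G^T-aT\in I\}=\int\frac1{2r}\int_{-r}^r\mathbf 1_I(G^T(\varphi_tw)-aT)\,dt\,dm\ \ge\int_I\varrho_{T,a}(u)\,du,$$
where
$$\varrho_{T,a}(u)=\int\frac{\mathbf 1\{|Y|>\delta,\ |G^T-aT-u|<(1-\delta)r|Y|\}}{2r(1+\delta)|Y|}\,dm .$$

The integrand is a nonnegative lower semicontinuous function of $w$, $\varphi_Tw$ and $G^T-aT-u$. Let $T_j\to\infty$, $a_j\to a$ and $u_j\to u$. Proposition \ref{fixed} and the convexity of the exponential give
$$\liminf_j\frac{\varrho_{T_j,a_j}(u_j)}{R_{T_j}(a_j)}\ge\frac{1-\delta}{1+\delta}\,e^{-\xi(a)u}\,(m_a^-\times m_a^+)\{|G(y)-G(x)|>\delta\}.$$
By hypothesis, every level set of $G$ is $m_a^+$-null. Hence the last factor increases to $1$ as $\delta\searrow0$. It is lower semicontinuous in $a$, so by Dini's theorem the convergence is uniform on $J$. This proves the lower bound.

For the upper bound, apply the lower bound to $[-1,1]\setminus I$ and subtract it from the mass of $[-1,1]$, which is given by Proposition \ref{fixed}.
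\end{proof}

\section{Fourier transform of $\nu_T$ for almost every coboundary}

In this section we prove Theorem \ref{B}. Put $D_\alpha=1+(D-1)/\alpha>3$, and fix $\kappa\in(0,1/4)$ with $3+4\kappa<D_\alpha$.

\subsection{The space $\mathcal Q$}
Let $\iota_0$ be a smooth embedding of $M$ in a Euclidean space. Cover $\Lambda$ by finitely many flow boxes, with projections $p_j$ along the orbits into $\R^{\dim M-1}$. Choose smooth functions $\chi_j$ supported in the boxes such that the interiors of the sets $\{\chi_j=1\}$ cover $\Lambda$.

If $\alpha=1$, put $\iota=\iota_0$. If $\alpha<1$, Assouad's theorem \cite{As} gives a map $E$ from $\R^{\dim M-1}$ to a Euclidean space with $|E(u)-E(u')|\asymp|u-u'|^\alpha$, and we put $\iota=(\iota_0,(\chi_j\,E\circ p_j)_j)$. In both cases $\iota$ and $X\iota$ are $\alpha$-H\"older, and
\begin{equation}\label{iota}
d(x,x')\le C|\iota x-\iota x'|,\qquad|p_jx-p_jx'|\le C|\iota x-\iota x'|^{1/\alpha},
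\end{equation}
the latter when $\chi_j(x)=\chi_j(x')=1$.

Let $\mathcal Q$ consist of the functions $q=\langle c,\iota\rangle+\langle A\iota,\iota\rangle$. We take the entries of the vector $c$ and the matrix $A$ to be independent standard Gaussian variables, and write $\E$ for the expectation. For $G_q=G+Xq$ we have $G_q^T=G^T+q\circ\varphi_T-q$.

\subsection{Estimates on one ball}
Fix $r_1$ small and $T_0$ large. Let $T_1\ge T_0$, $B=B_{T_1}(w_0,r_1)$ and $I=[T_1,T_1+r_1]$.

\begin{lem}\label{geom}
For all $r>0$, with $C$ independent of $w_0$ and $T_1$:

$(a)$ Given $w\in B$ and $T\in I$, the set of $w'\in B$ with $|\iota w-\iota w'|\le r$ and $|\iota\varphi_Tw-\iota\varphi_Tw'|\le r$ has measure at most $Cr^{D_\alpha}m(B)$.

$(b)$ The set of $(w,T)\in B\times I$ with $|\iota\varphi_Tw-\iota w|\le r$ has measure at most $Cr^{D_\alpha}m(B)$.
\end{lem}

\begin{proof}
We may assume that $r$ is small. Put $\varrho=r^{1/\alpha}$. For $w\in B$, $T\in I$ and $S\ge\varrho$, (\ref{dim}) and (\ref{gibbs}) give
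\begin{equation}\label{tube}
m\Big(\bigcup_{|s|\le S}\varphi_sB_T(w,C\varrho)\Big)\le C'S\varrho^{D-1}m(B).
\end{equation}

Let $w,w'\in B$. By the local product structure there are a small $s$ and a point $z\in W^s_{\rm loc}(\varphi_sw)$ with $\varphi_Tz\in W^u_{\rm loc}(\varphi_Tw')$. Put $\delta_s=d(\varphi_sw,z)$ and $\delta_u=d(\varphi_Tz,\varphi_Tw')$, so that $d_T(\varphi_sw,w')\le C(\delta_s+\delta_u)$. In flow boxes around the two ends,
$$p_jw'-p_jw=e^s+e^u,\qquad p_l\varphi_Tw'-p_l\varphi_Tw=\tilde e^s+\tilde e^u .$$
Here the vectors on the right lie in narrow cones about the images of $E^s$ and $E^u$, and for some $\lambda>0$
$$|e^s|\asymp\delta_s,\quad|\tilde e^u|\asymp\delta_u,\quad|e^u|\le Ce^{-\lambda T}\delta_u,\quad|\tilde e^s|\le Ce^{-\lambda T}\delta_s .$$

In $(a)$ both sums are $O(\varrho)$, by (\ref{iota}). Hence $\delta_s+\delta_u\le C\varrho$ and $|s|\le Cr$, and we apply (\ref{tube}) with $S=Cr$.

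In $(b)$, let $(w,T)$ and $(w',T')$ belong to the set. We can take $l=j$, and then the two sums differ by $O(\varrho)$. Hence $\delta_s+\delta_u\le C\varrho+Ce^{-\lambda T}(\delta_s+\delta_u)$, and so $\delta_s+\delta_u\le C\varrho$ because $T_0$ is large. By (\ref{tube}), the possible $w'$ have measure at most $C\varrho^{D-1}m(B)$. For each of them the possible $T'$ have measure at most $Cr$.
\end{proof}

\begin{lem}\label{second}
Let $b$ be measurable on $B\times I$, independent of $q$, and $|b|\le1$. Then for $|\omega|\ge2$
$$\E\int_I\Big|\int_Bb(w,T)\,e^{\ii\omega G_q^T(w)}dm(w)\Big|^2dT\le C|\omega|^{-3-4\kappa}m(B)^2 .$$
\end{lem}

\begin{proof}
Write $x=\iota w$, $y=\iota\varphi_Tw$, $e=y-x$, $o=(x+y)/2$, and use primes for $w'$. Expanding the square, we bound the left side by
$$\int_I\int_B\int_B\exp(-\omega^2V^2/2)\,dm\,dm\,dT,$$
where
$$V^2=|e-e'|^2+\|e\otimes o+o\otimes e-e'\otimes o'-o'\otimes e'\|^2$$
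is the variance of $q(\varphi_Tw)-q(w)-q(\varphi_Tw')+q(w')$.

Let $\delta=|\omega|^{-1+\epsilon}$. The region $V>\delta$ contributes at most $m(B)^2\exp(-|\omega|^{2\epsilon}/2)$. If $V\le\delta$, then $|e-e'|\le\delta$ and $|e|\,|o-o'|\le C\delta$, so that $|x-x'|+|y-y'|\le C\delta/|e|$. By Lemma \ref{geom}$(a)$ this region has measure at most
$$Cm(B)\int_I\int_B\min\{1,(\delta/|e|)^{D_\alpha}\}\,dm\,dT\le Cm(B)^2\delta^{D_\alpha}\log(2/\delta).$$
The last step uses Lemma \ref{geom}$(b)$ on dyadic ranges of $|e|$. It remains to take $\epsilon$ small.
\end{proof}

\subsection{Summation over words}
From now on $(c,A)$ is restricted to an arbitrary fixed ball, and $\E$ denotes the Gaussian integral over that ball. We consider only words so long that $m_{v,T}=0$ for $T\le T_0$. Put
$$I_v(T)=\int e^{\ii\omega G_q^T}\,dm_{v,T},\qquad K_v(\omega,q)=\frac{\sup_T|I_v(T)|}{\mu[v]}\le C .$$

\begin{lem}\label{words}
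Let $|\omega|\ge2$.

$(a)$ We have $\E K_v\le C|\omega|^{-1-2\kappa}$.

$(b)$ There is $\vartheta<1$ with the following property. If $v,v'$ have length at least $2\ell$ and share their first $\ell$ and their last $\ell$ letters, then $|K_v-K_{v'}|\le C|\omega|\vartheta^\ell$.
\end{lem}

\begin{proof}
$(a)$ In (\ref{piece}), fix boundedly many further letters on each side of $v$, and confine $t$ and $T$ to short intervals. This covers the set where $b_v\ne0$ by a bounded number of sets $B\times I$ as above, with $m(B)\asymp\mu[v]$. So Lemma \ref{second} gives $\E\|I_v\|_{L^2}^2\le C|\omega|^{-3-4\kappa}\mu[v]^2$.

The derivative $I_v'$ is an integral of the same form, with amplitude
$$\partial_Tb_v+\ii\omega\,b_v\,(G+Xq)\circ\varphi_T .$$
Expanding $q$ in a basis, we get $\E\|I_v'\|_{L^2}^2\le C|\omega|^{-1-4\kappa}\mu[v]^2$. Since $\sup|I_v|^2\le2\|I_v\|_{L^2}\|I'_v\|_{L^2}$, it follows that $\E K_v^2\le C|\omega|^{-2-4\kappa}$.

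$(b)$ Let $x\mapsto x'$ be the bijection $[v]\to[v']$ which replaces $v_0\dots v_n$ by $v'_0\dots v'_{n'}$. It moves $x$ and $\sigma^nx$ by an amount exponentially small in $\ell$. For a H\"older function $\phi$, the difference $\phi^n(x)-\phi^{n'}(x')$ is constant on $[v]$ up to $O(\vartheta^\ell)$. Indeed, up to such an error, the first and last $\ell/2$ terms of the two sums agree and the remaining terms do not depend on $x$.

Applying this to the potential of $\mu$, we see that the bijection carries $\mu/\mu[v]$ to $\mu/\mu[v']$ up to a factor $1+O(\vartheta^\ell)$. Now apply it to $\tau$ and $g$ in (\ref{piece}) and (\ref{phase}). After a translation of $T$ and multiplication by a constant of modulus one, $I_v/\mu[v]$ and $I_{v'}/\mu[v']$ differ by $O(|\omega|\vartheta^\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\mathcal V(T,y)$ be the set of words with $|\tau_v-T|\le C_0$ and $|g_v-y|\le C_0$. If $C_0$ is large, the law of $G_q^T$ agrees on $(aT-1,aT+1)$ with its law under $\sum_{v\in\mathcal V(T,aT)}m_{v,T}$.

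Introduce the weights $P_\xi(v)=e^{\xi g_v-\beta(\xi)\tau_v}\mu[v]$. For $v\in\mathcal V(T,aT)$ we have $\mu[v]/R_T(a)\asymp\sqrt T\,P_{\xi(a)}(v)$. So the Fourier transform of the second law, divided by $R_T(a)$, is at most a constant times
$$S(\omega,q)=\sup_{T\ge T_2,\ a\in J}\ \sqrt T\sum_{v\in\mathcal V(T,aT)}P_{\xi(a)}(v)\,K_v(\omega,q),$$
where $T_2$ is a large constant. The weights do not depend on $q$, and they have three properties.

First, $P_\xi(vv')\le CP_\xi(v)P_\xi(v')$, by the Gibbs property. Second, Lemma \ref{renewal}$(a)$ gives, for any value of $C_0$ and all $y$,
\begin{equation}\label{local}
\sum_{v\in\mathcal V(T,y)}P_\xi(v)\le C(1+|T|)^{-1/2}.
\end{equation}
In particular $S\le C$. Third, $P^*(v)=\sup_\xi P_\xi(v)$ satisfies
\begin{equation}\label{star}
\sum_{|v|=n}P^*(v)\le Cn .
\end{equation}
Indeed, $\sum_{|v|=n}P_\xi(v)\le C$ because the pressure vanishes, and $P_\xi(v)$ changes by a bounded factor when $\xi$ changes by $1/n$.

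Let $|\omega|\ge2$ and $\ell=\lceil C_1\log|\omega|\rceil$, with $C_1$ large, so that $\vartheta^\ell\le|\omega|^{-3}$. For words $u,u'$ of length $\ell$, fix a word $v(u,u')$ of length at least $2\ell$ which begins with $u$ and ends with $u'$.

If $T\ge C_2\ell$ with $C_2$ large, each $v\in\mathcal V(T,aT)$ has the form $uv''u'$ with $\tau_{v''}\ge T/2$. For fixed $u,u'$ we sum over $v''$ by (\ref{local}), and use Lemma \ref{words}$(b)$. If $T<C_2\ell$, all words in the sum have length at most $C\ell$. The two cases together give
$$S\le C\sum_{|u|=|u'|=\ell}P^*(u)P^*(u')\big(K_{v(u,u')}+|\omega|^{-2}\big)+C\sqrt\ell\sum_{|v|\le C\ell}P^*(v)K_v .$$
The right side no longer involves $T$ or $a$. By (\ref{star}) and Lemma \ref{words}$(a)$,
$$\E S(\omega,\cdot)\le C(\log|\omega|)^3|\omega|^{-1-2\kappa}.$$
Hence $\int(1+|\omega|)^\kappa S(\omega,q)\,d\omega<\infty$ for almost every $q$. For such $q$ the normalized laws have densities bounded in $C^\kappa(-1,1)$. Exhausting $\Gamma_G$ and $\mathcal Q$ by countably many compact sets, we conclude by Lemma \ref{equi} applied to $G_q$.
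\end{proof}

\section{Critical points of $G^T$}

In this section $\varphi_t$ is a $C^\infty$ Anosov flow, $m$ is an invariant smooth volume and $G\in C^\infty(M)$. Recall that $m$ is the equilibrium state of a H\"older function.

\subsection{The limit phases}
For $x,y\in M$, $z\in W^s_{\rm loc}(x)$, $z'\in W^u_{\rm loc}(y)$ and small $t$, put
\begin{align*}
S_x(z,t)&=\int_0^\infty\big(G(\varphi_rz)-G(\varphi_rx)\big)dr-G^t(z),\\
U_y(z',t)&=\int_{-\infty}^0\big(G(\varphi_rz')-G(\varphi_ry)\big)dr+G^t(z'),\\
\Phi_{x,y}(z,z',t)&=S_x(z,t)+U_y(z',t).
\end{align*}
Then $\Phi_{x,y}$ is a smooth function of $\dim M$ variables. We call $(x,y,0)$ its base point. Up to an additive constant and a diffeomorphism, its germ at $(z,z',t)$ is the germ of $\Phi_{\varphi_tz,\varphi_tz'}$ at the base point.

A critical point in three variables has type $A_j$ or $D_4$ if in suitable coordinates the function is, up to a constant, $\pm z_1^2\pm z_2^2\pm z_3^{j+1}$ or $\pm z_1^2+z_2^2z_3\pm z_3^3$, respectively. Type $D_4$ means that the Hessian has rank one and the cubic part has nonzero discriminant on its kernel (see \cite{AGV}).

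\begin{defn}\label{ND}
$G$ is \emph{nondegenerate} if, for all $x,y\in M$, the base point either is a regular point of $\Phi_{x,y}$, or is a critical point of type $A_j$ ($j\ge1$) or $D_4$ of its restriction to some three-dimensional submanifold.
\end{defn}

\begin{thm}\label{crit}
Every flow independent and nondegenerate $G$ has sharp large deviations at all scales.
\end{thm}

We need the following version of Shilnikov's cross coordinates \cite{Sh}, proved in the Appendix.

\begin{lem}\label{chart}
There are $r_2,r_3>0$ with the following property. For $w\in M$ and $T\ge1$, let $\mathbb B$ be the $r_2$-ball in $E^s(w)\oplus E^u(\varphi_Tw)\oplus\R$, identified isometrically with a fixed ball. There is an embedding $\Theta:\mathbb B\to M$ with $\Theta(0)=w$ such that, uniformly in $w$ and $T$:

$(a)$ $\Theta(\mathbb B)\supset B_T(w,r_3)$, and for $w'=\Theta(p)$ we have
$$|p|\asymp d_T(w,w')\asymp d(w,w')+d(\varphi_Tw,\varphi_Tw').$$

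$(b)$ All derivatives of positive order of $\Theta$, of $\varphi_T\circ\Theta$, of $G^T\circ\Theta$ and of the logarithm of the density of $\Theta^*m$ are bounded.

$(c)$ Every sequence $(w_j,T_j)$ with $T_j\to\infty$ has a subsequence along which $G^{T_j}\circ\Theta_j-G^{T_j}(w_j)$ converges in $C^\infty$ to some $\Phi_{x,y}$, written in a smooth chart.
\end{lem}

We also use Duistermaat's uniform estimate for simple singularities \cite[Section 4]{Du}. \emph{Let $\Phi(z,p)$ be smooth and real, $z\in\R^3$, $p\in\R^l$, and let $\Phi(\cdot,0)$ have type $A_j$ or $D_4$ at $0$. Then for every smooth $b$ supported close enough to $(0,0)$,}
\begin{equation}\label{duis}
\sup_p\Big|\int e^{\ii\omega\Phi(z,p)}b(z,p)\,dz\Big|\le C|\omega|^{-1-1/\mathsf h},\qquad|\omega|\ge1,
\end{equation}
\emph{where $\mathsf h=j+1$ or $\mathsf h=6$, respectively.} We need only that the exponent is less than $-1$.

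\begin{lem}\label{osc}
Let $G$ be nondegenerate. Let $\mathcal A$ be a family of functions supported in $\frac12\overline{\mathbb B}$ and bounded in every $C^j$. Then there are $\kappa,C,T_0>0$ such that
$$\Big|\int b\,e^{\ii\omega G^T\circ\Theta}\,dp\Big|\le C|\omega|^{-1-\kappa}$$
for all $b\in\mathcal A$, $w\in M$, $T\ge T_0$ and $|\omega|\ge1$.
\end{lem}

\begin{proof}
Otherwise there are $T_j\to\infty$ and $w_j,b_j,\omega_j$ for which the integral exceeds $j|\omega_j|^{-1-1/j}$. By Lemma \ref{chart}$(c)$ we may assume that the amplitudes converge, and that the phases converge, up to constants, to some $\Phi_{x,y}$. A subsequence which converges fast enough lies on a smooth curve through the limit \cite[2.8]{KM}. So the phases and amplitudes belong to one smooth one-parameter family.

Near a regular point of $\Phi_{x,y}$ we integrate by parts. Near a critical point we straighten the submanifold of Definition \ref{ND} and apply (\ref{duis}), treating the remaining variables as further parameters. A finite partition of unity bounds the integrals by $C|\omega_j|^{-1-\kappa}$ for some $\kappa>0$ and all large $j$. This is a contradiction.
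\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Take a finite smooth partition of unity $\{\psi_i\}$ on $M$ with small supports, and $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. Fix $i,l$ and consider the support of $\psi_i\cdot\psi_l\circ\varphi_T$. By Lemma \ref{chart}$(a)$, two of its points with $d_T<r_3$ in fact satisfy $d_T\ll r_3$. So $d_T<r_3$ is an equivalence relation there.

Choose a point $w$ in each class. The balls $B_T(w,r_3/2)$ are disjoint, and the class of $w$ lies in $\Theta(\frac12\mathbb B)$. The density of $\Theta^*m$ is comparable to $m(B_T(w,r_3/2))$. By Lemmas \ref{chart}$(b)$ and \ref{osc}, the class contributes at most $C(1+|\omega|)^{-1-\kappa}m(B_T(w,r_3/2))$ to
$$\int\psi_i\cdot\psi_l\circ\varphi_T\cdot\chi(G^T-aT)\,e^{\ii\omega G^T}dm .$$
It contributes nothing unless $|G^T-aT|\le C$ on that ball. Summing over classes and over $i,l$, we get
$$\Big|\int\chi(G^T-aT)e^{\ii\omega G^T}dm\Big|\le\frac{C\,m\{|G^T-aT|\le C\}}{(1+|\omega|)^{1+\kappa}}\le\frac{C'R_T(a)}{(1+|\omega|)^{1+\kappa}},$$
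by Proposition \ref{fixed}. Now Lemma \ref{equi} applies.
\end{proof}

\subsection{Nondegeneracy is open and dense}

\begin{lem}\label{holder}
Let the flow be $\theta$-bunched, and let $K\ge1$. The $K$-jet at $(y,0)$ of the graph of $U_y(\cdot,0)$, a submanifold of $M\times\R$, is $\theta$-H\"older in $y$ and Lipschitz along weak unstable leaves. The symmetric statement holds for $S_x$.
\end{lem}

\begin{proof}
These graphs are the strong unstable leaves of the flow $(z,c)\mapsto(\varphi_tz,c+G^t(z))$. Their $K$-jets, modulo translations in $c$, form a continuous invariant section of the smooth bundle of $K$-jets of submanifolds. The section is uniformly smooth along weak unstable leaves.

Along this section, the fibre derivative of the time $t$ map is block triangular with respect to the order $j=1,\dots,K$. The action on the normal bundle of the leaves is bounded for $t>0$. Hence the $j$th diagonal block, from the fibre over $\varphi_{-t}y$ to the fibre over $y$, has norm at most $C\|d\varphi_{-t}|_{E^u(y)}\|^j$. Fix $t$ large, and rescale the components so that the other blocks are negligible. Near the section we then have a fibre contraction whose rate, multiplied by $\|d\varphi_{-t}(y)\|^\theta$, is less than one at each point. By the pointwise H\"older section theorem \cite{PSW}, this inequality implies that the invariant section is $\theta$-H\"older.
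\end{proof}

\begin{lem}\label{trans}
Let $\mathcal P,\mathcal J$ be finite-dimensional spaces. Let $J_z\in\mathcal J$ and linear surjections $L_z:\mathcal P\to\mathcal J$ depend continuously on $z$ in a compact set. Suppose that for every $\delta>0$ this set is covered by $O(\delta^{-e})$ subsets on which $(J_z,L_z)$ oscillates by $O(\delta)$. If $\mathcal S\subset\mathcal J$ is semialgebraic of codimension $c>e$, then almost every $q\in\mathcal P$ satisfies $J_z+L_zq\notin\mathcal S$ for all $z$.
\end{lem}

\begin{proof}
The $\delta$-neighbourhood of a bounded part of $\mathcal S$ has volume $O(\delta^c)$. So the exceptional $q$ in a bounded set have volume $O(\delta^{c-e})$ for every $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $G$ is not flow independent. Then some $t_0+t_1G$ with $(t_0,t_1)\ne0$ has integer periods, and $t_1\ne0$ by weak mixing. By Liv\v sic's theorem, $t_0+t_1G=Xu$ for a continuous $u:M\to\R/\Z$. So the integral of $G$ over a closed orbit is a linear function of its length and homology class. Fix one nontrivial linear relation among these data for distinct closed orbits. It shows that all such $G$ lie in one closed hyperplane of $C^\infty(M)$. By Theorem \ref{crit}, it remains to prove that nondegeneracy is open and dense.

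The types $A_j$ and $D_4$ are determined by a finite jet, and all nearby critical jets again have one of these types \cite{AGV}. The jets of $\Phi_{x,y}$ are continuous in $(x,y,G)$, and $M\times M$ is compact. This proves openness.

For density, let $\mathcal P$ be the space of polynomials of degree at most $2K+1$ in an embedding of $M$, with $K$ chosen below. We show that $G+Xq$ is nondegenerate for almost every $q\in\mathcal P$.

Locally in $x$ and $y$, write the stable and unstable leaves as graphs $z(s)$ and $z'(u)$ in fixed charts, with $z(0)=x$ and $z'(0)=y$. Then $\Phi_{x,y}$ is a function of $(s,u,t)$. Replacing $G$ by $G+Xq$ adds to it
$$q(\varphi_tz'(u))-q(y)-q(\varphi_tz(s))+q(x).$$
Its $K$-jet at $0$ is therefore of the form $J_{x,y}+L_{x,y}q$. It lies in the space $\mathcal J$ of jets with no constant term and no monomial involving both $s$ and $u$.

For $x\ne y$ the map $L_{x,y}$ is onto $\mathcal J$, since the $K$-jets of $q$ at $x$ and $y$ can be prescribed. For $x=y$ the jet lies in the subspace $\mathcal J_0$ with no pure powers of $t$. The map $L_{x,x}$ is onto $\mathcal J_0$, since the two weak leaves meet transversally along the orbit.

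By Lemma \ref{holder}, we can apply Lemma \ref{trans} with $e=2\dim M/\theta$ on compact sets off the diagonal, and with $e=\dim M/\theta$ on the diagonal. Countably many applications cover all pairs $(x,y)$.

We use the following observation. Consider a critical point in three variables whose Hessian has rank two. Let $\zeta$ be a coordinate such that the Hessian is nondegenerate on $\{\zeta=0\}$, that is, $\zeta$ does not vanish on the kernel. Let $\sum_{j\ge3}c_j\zeta^j$ be the Taylor series of the critical value on the planes $\zeta=\text{const}$. The type is $A_{j-1}$, where $c_j$ is the first nonzero coefficient. Adding $\lambda\zeta^j$ to the function adds $\lambda$ to $c_j$. So $c_3=\dots=c_K=0$ are $K-2$ independent conditions in $\mathcal J$, and also in $\mathcal J_0$ if $\zeta\ne t$.

\smallskip
\textbf{Case 1.} $\dim M=3$. Here $\|d\varphi_t|_{E^s}\|\,\|d\varphi_t|_{E^u}\|\asymp1$, so every $\theta<1$ is allowed. Take $K=5$, and call a critical jet bad if its type is not one of $A_1,\dots,A_4,D_4$. We must show that the bad jets have codimension at least $7$ in $\mathcal J$ and at least $4$ in $\mathcal J_0$.

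In $\mathcal J$, vanishing of the gradient is $3$ conditions. Bad jets with Hessian of rank two therefore have codimension $3+1+3=7$.

The Hessians form a five-dimensional space, because the $su$ entry is zero. Those of rank at most one are $\pm\mathbf e\otimes\mathbf e$ with $\mathbf e_s\mathbf e_u=0$, and they have codimension $3$. Those with $\mathbf e_s=\mathbf e_u=0$ have codimension $4$. Suppose that $\mathbf e_s=0\ne\mathbf e_u$, the other case being symmetric. Then $(s,t)$ are coordinates on the kernel, and the cubic terms in $(s,t)$ are arbitrary. So vanishing of the discriminant is one more condition. In each case the total codimension is at least $3+4=7$.

In $\mathcal J_0$, vanishing of the gradient is $2$ conditions, and vanishing of the $st$ and $ut$ entries is $2$ more. Suppose that these two entries are not both zero. Since the $tt$ entry is zero, the rank is then at least two, and the kernel is not the $t$-axis. We can take $\zeta\ne t$, and the bad jets have codimension at least $2+3$.

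\smallskip
\textbf{Case 2.} $\dim E^s=\dim E^u=k\ge2$. We first show that for almost every $q$ there is no $y$ at which $\partial_uU_y$, $\partial_u^2U_y$ and $\partial_u\partial_tU_y$ all vanish. These are $2k+k(k+1)/2$ linear conditions.

Cover $M$ by $O(\delta^{-2k-1})$ balls of radius $\delta$. Inside its weak unstable leaf, every point of such a ball is within $C\delta$ of a fixed transversal $k$-disc of radius $C\delta$. Cover that disc by $O(\delta^{k-k/\theta})$ balls of radius $\delta^{1/\theta}$. By Lemma \ref{holder}, we can apply Lemma \ref{trans} to the jets of $U_y$ with
$$e=k+1+\frac k\theta<k+1+\frac{k(k+2)}2\le2k+\frac{k(k+1)}2 .$$
This proves the claim, and the same argument applies to $S_x$.

Consequently, whenever the base point of $\Phi_{x,y}$ is critical, the Hessian has a nonzero $s$-row and a nonzero $u$-row, while its $su$ block vanishes. It cannot be $\pm\mathbf e\otimes\mathbf e$, so its rank is at least two. If the rank is at least three, the restriction to some three-dimensional subspace has type $A_1$.

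If the rank is two, the Hessian is nondegenerate on some coordinate plane. Adjoin a third coordinate $\zeta\ne t$, which is possible because $\dim M\ge5$. By the observation above, the restriction to this three-dimensional space has type $A_j$ with $j<K$, except for a set of jets of codimension at least $K-2$. Taking $K-2>2\dim M/\theta$ and applying Lemma \ref{trans} completes the proof.
\end{proof}

\section{Obstructions}

\begin{proof}[Proof of Theorem \ref{Dthm}]
$(a)$ In both cases the flow on $\Lambda$ is mixing for $m$ (see \cite[Corollary 1.5]{St}). We construct continuous maps $u_1,u_2,u_3:\Lambda\to\R/\Z$, with $Xu_i$ H\"older, which all vanish on a nonempty open set $O\subset\Lambda$, and whose winding numbers along some three closed orbits form an invertible matrix.

If $\Lambda=M$, take smooth maps from the surface to $\R/\Z$ which vanish on a disc and represent independent cohomology classes.

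If $\Lambda$ is one-dimensional, there are arbitrarily fine Markov families of disjoint rectangles with empty boundary \cite{B2}. Choose three closed orbits and three rectangles $R_1,R_2,R_3$ such that $R_i$ meets only the $i$th of these orbits. For a small $\epsilon$, put $u_i(\varphi_tx)=h(t/\epsilon)$ for $x\in R_i$, $0\le t\le\epsilon$, and $u_i=0$ elsewhere. In each box $Xu_i$ depends only on $t$, so it is constant on stable leaves.

Set $G=1+\sum c_iXu_i$ with $c\in\R^3$ small. Let $\boldsymbol\ell,\mathbf g\in\R^3$ list the lengths of the three orbits and the integrals of $G$ over them. If $G$ is not flow independent, then $t_0\boldsymbol\ell+t_1\mathbf g\in\Z^3$ for some $t_0$ and some $t_1\ne0$. So $\mathbf g$ lies in one of countably many planes. As $c\mapsto\mathbf g$ is an affine isomorphism, almost every $c$ gives a flow independent $G$.

On $O\cap\varphi_{-T}O$ we have $G^T=T+\sum c_in_i$ with integers $|n_i|\le CT$, so $G^T$ takes $O(T^3)$ values there. By mixing, the measure of this set tends to $m(O)^2>0$. By the ergodic theorem, $G^T/T\to\int G\,dm$ in measure. The pigeonhole principle gives the required atom.

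$(b)$ Let $G$ be $\alpha$-H\"older and flow independent. Choose an $m$-generic point $w$ such that $m(B(w,r))\ge r^{D_0}$ along a sequence $r\to0$, where $D_0<1+\alpha^2/(1+\alpha)$. Moving $w$ along its orbit, we may assume that $\min G<G(w)<\max G$. The forward orbit is dense, so $G(\varphi_Tw)=G(w)$ for arbitrarily large $T$. For such $T$,
$$|G^T(\varphi_tz)-G^T(w)|\le C_T\big(|t|^{1+\alpha}+d(z,w)^\alpha\big).$$
Take $z\in B(w,r)$ and $|t|\le r^{\alpha/(1+\alpha)}$. Along the sequence, an interval of length $O(r^\alpha)$ about $G^T(w)$ has $\nu_T$-measure at least $cr^{D_0-1/(1+\alpha)}$. This exponent is less than $\alpha$, so $\nu_T$ has no bounded density near $G^T(w)$. Since $G^T(w)/T\to\int G\,dm\in\Gamma_G$, the claim follows.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{chart}]
Put $N=\lfloor T\rfloor$, $\phi=\varphi_{T/N}$ and $w_n=\phi^nw$. Near $w_n$ use the coordinates $(z,t)\mapsto\varphi_t\exp_{w_n}z$, where $z=(z^s,z^u)\in E^s(w_n)\oplus E^u(w_n)$. In them
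$$\phi(z,t)=(f_n(z),t+\ell_n(z)),$$
where $f_n,\ell_n$ vanish at $0$ and have uniformly bounded derivatives, and $df_n(0)$ preserves the splitting.

Consider the boundary value problem
$$z_{n+1}=f_n(z_n)\quad(0\le n<N),\qquad z_0^s=s,\qquad z_N^u=u .$$
Let $e_n=e^{-\lambda\min(n,N-n)}$ with $\lambda>0$ small. The linearized problem at $0$ is solved by summing forward in the stable variable and backward in the unstable one. Its inverse is bounded, uniformly in $w$ and $N$, in each of the norms $\max|z_n|$ and $\max|z_n|/e_n$. The nonlinear map has uniformly bounded derivatives in both norms, because $e_n\le1$. So the inverse function theorem gives a solution for $(s,u)$ in a fixed ball. It is unique among uniformly small sequences, and $\|z_n\|_{C^j}\le C_je_n$ as a function of $(s,u)$.

Define $t_n$ by $t_{n+1}=t_n+\ell_n(z_n)$ and $t_{\lfloor N/2\rfloor}=t$. Then also $\|t_n-t\|_{C^j}\le C_je_n$. Let $\Theta(s,u,t)$ be the point with coordinates $(z_0,t_0)$, so that $\phi^n\Theta$ has coordinates $(z_n,t_n)$. The uniqueness and these bounds give $(a)$, as well as the bounds on $\Theta$ and $\varphi_T\circ\Theta$. Moreover,
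\begin{equation}\tag{A.1}\label{app}
G^T\circ\Theta-G^T(w)=\int_0^T\big(G(\varphi_r\Theta)-G(\varphi_{r+t}w)\big)dr+G^t(\varphi_Tw)-G^t(w).
\end{equation}
The integrand is exponentially small in $\min(r,T-r)$, in every $C^j$. This bounds the derivatives of $G^T\circ\Theta$.

Up to a smooth positive function of $(z_0,t_0)$, the density of $\Theta^*m$ is $|\det\partial_uz_0^u|$. Write
$$df_n(z_n)=\begin{pmatrix}A_n&B_n\\C_n&D_n\end{pmatrix},\qquad P_0=0,\qquad P_{n+1}=(A_nP_n+B_n)(C_nP_n+D_n)^{-1}.$$
At $z_n=0$ this recursion is $P\mapsto A_nPD_n^{-1}$, which contracts exponentially. So the $P_n$ can be adjoined to the boundary value problem as further stable variables, and $\|P_n\|_{C^j}\le C_je_n$. By induction, $\partial_uz_n^s=P_n\partial_uz_n^u$ and $\partial_uz^u_{n+1}=(C_nP_n+D_n)\partial_uz_n^u$. Since $\partial_uz_N^u$ is the identity,
$$\log|\det\partial_uz_0^u|=-\sum_{n<N}\log|\det(C_nP_n+D_n)| .$$
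Each derivative of positive order of the $n$th term is $O(e_n)$. This proves $(b)$.

For $(c)$, pass to a subsequence along which $w_j\to x$, $\varphi_{T_j}w_j\to y$, the identifications of $\mathbb B$ converge, and $\Theta_j$ and $\varphi_{T_j}\Theta_j$ converge in $C^\infty$. By the exponential bounds, the limit of $\Theta_j(s,u,0)$ lies in $W^s_{\rm loc}(x)$. It is therefore the point $z(s)$ of that leaf with stable coordinate $s$. Likewise $\varphi_{T_j}\Theta_j(s,u,0)$ tends to the point $z'(u)\in W^u_{\rm loc}(y)$ with unstable coordinate $u$.

Since $\Theta(s,u,t)=\varphi_t\Theta(s,u,0)$, dominated convergence on the two halves of the integral shows that (\ref{app}) tends to
\begin{multline*}
\int_t^\infty\big(G(\varphi_rz(s))-G(\varphi_rx)\big)dr+\int_{-\infty}^t\big(G(\varphi_rz'(u))-G(\varphi_ry)\big)dr\\+G^t(y)-G^t(x)=\Phi_{x,y}(z(s),z'(u),t).
\end{multline*}
By $(b)$ the convergence holds in $C^\infty$.
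\end{proof}

\begin{thebibliography}{PeS2}

\bibitem[AGV]{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, \emph{Singularities of Differentiable Maps}, I, II, Birkh\"auser, 1985, 1988.

\bibitem[As]{As} P. Assouad, \emph{Plongements lipschitziens dans $\R^n$}, Bull. Soc. Math. France 111 (1983).

\bibitem[B1]{B1} R. Bowen, \emph{Symbolic dynamics for hyperbolic flows}, Amer. J. Math. 95 (1973).

\bibitem[B2]{B2} R. Bowen, \emph{One-dimensional hyperbolic sets for flows}, J. Differential Equations 12 (1972).

\bibitem[BR]{BR} R. Bowen and D. Ruelle, \emph{The ergodic theory of Axiom A flows}, Invent. Math. 29 (1975).

\bibitem[CF]{CF} R. Castorrini and K. Fernando, \emph{Dolgopyat estimate for partially hyperbolic systems: limit theorems and exponential mixing}, arXiv:2611.06314.

\bibitem[DLS]{DLS} Yu. A. Davydov, M. A. Lifshits and N. V. Smorodina, \emph{Local Properties of Distributions of Stochastic Functionals}, Amer. Math. Soc., 1998.

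\bibitem[D]{D} D. Dolgopyat, \emph{On decay of correlations in Anosov flows}, Ann. of Math. 147 (1998).

\bibitem[DN]{DN} D. Dolgopyat and P. N\'andori, \emph{On mixing and the local central limit theorem for hyperbolic flows}, Ergodic Theory Dynam. Systems 40 (2020).

\bibitem[Du]{Du} J. J. Duistermaat, \emph{Oscillatory integrals, Lagrange immersions and unfolding of singularities}, Comm. Pure Appl. Math. 27 (1974).

\bibitem[FP]{FP} K. Fernando and F. P\`ene, \emph{Expansions in the local and the central limit theorems for dynamical systems}, Comm. Math. Phys. 389 (2022).

\bibitem[KM]{KM} A. Kriegl and P. Michor, \emph{The Convenient Setting of Global Analysis}, Amer. Math. Soc., 1997.

\bibitem[La]{La} S. Lalley, \emph{Distribution of periodic orbits of symbolic and Axiom A flows}, Adv. in Appl. Math. 8 (1987).

\bibitem[PP]{PP} W. Parry and M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque 187--188 (1990).

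\bibitem[PSc]{PSc} Y. Peres and W. Schlag, \emph{Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions}, Duke Math. J. 102 (2000).

\bibitem[PeS1]{PeS1} V. Petkov and L. Stoyanov, \emph{Sharp large deviations for some hyperbolic systems}, Ergodic Theory Dynam. Systems 35 (2015).

\bibitem[PeS2]{PeS2} V. Petkov and L. Stoyanov, \emph{Sharp large deviations for hyperbolic flows}, arXiv:2002.11007.

\bibitem[PoS]{PoS} M. Pollicott and R. Sharp, \emph{Large deviations, fluctuations and shrinking intervals}, Comm. Math. Phys. 290 (2009).

\bibitem[PSW]{PSW} C. Pugh, M. Shub and A. Wilkinson, \emph{H\"older foliations}, Duke Math. J. 86 (1997).

\bibitem[Sh]{Sh} L. P. Shilnikov, \emph{On a Poincar\'e--Birkhoff problem}, Math. USSR-Sb. 3 (1967).

\bibitem[St]{St} L. Stoyanov, \emph{Spectra of Ruelle transfer operators for Axiom A flows}, Nonlinearity 24 (2011); arXiv:0810.1126.

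\bibitem[W]{W} S. Waddington, \emph{Large deviation asymptotics for Anosov flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 13 (1996).

\end{thebibliography}

\end{document}
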